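\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\dv}{div}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
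\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathbf p}
\newcommand{\ol}{\overline}
\newcommand{\col}{\colon}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Mb}{\overline{\mathcal M}_{g,n}}
\newcommand{\Jt}{J^{\mathrm{trop}}}
\newcommand{\Mt}{M^{\mathrm{trop}}_{g,n}}

\title[Skeleta of compactified universal Jacobians]{The skeleta of all compactified universal Jacobians, and the maps between them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Berkovich skeleton of every modular compactification of the universal Jacobian over $\Mb$, fine or not, for all $g$ and $n$, in every degree and characteristic. This includes Caporaso's compactification when $\gcd(d-g+1,2g-2)\neq1$. The skeleton is the compactification of a generalized cone complex whose points are the tropical curves with a divisor class. We then prove that this complex determines the compactified Jacobian. Moreover, the morphisms between compactified universal Jacobians over $\Mb$ are in bijection with the morphisms between their complexes over $\Mt$, except exactly when $(g,n)$ is $(1,1)$ or $(2,0)$.
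\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

A toroidal compactification has a skeleton, which is a polyhedral deformation retract of its Berkovich analytification. The construction is due to Thuillier \cite{T}. Abramovich, Caporaso and Payne \cite{ACP} extended it to Deligne--Mumford stacks and identified the skeleton of $\Mb$ with the moduli space of extended tropical curves. For a single curve over a valued field, Baker and Rabinoff \cite{BR} identified the skeleton of the Jacobian with the tropical Jacobian.

Abreu and Pacini \cite{AP} joined these two pictures. Using quasistable divisors, they built a generalized cone complex over $M^{\trop}_{g,1}$ whose fibers are tropical Jacobians modulo automorphisms. Their main theorem \cite[Theorem 6.9]{AP} identifies its compactification with the skeleton of Esteves' compactified universal Jacobian over $\ol{\M}_{g,1}$. Their proof needs a separated stack of sheaves, and they left open the case of Caporaso's compactification \cite{C} over $\ol{\M}_g$ with $\gcd(d-g+1,2g-2)\ne1$.

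Two later works address this case. Melo, Molcho, Ulirsch and Viviani \cite{MMUV} tropicalized the Artin stack of all admissible line bundles on quasistable curves, for every $(g,n)$. This gives the skeleton of the fine compactifications. When there are strictly semistable sheaves, their complex describes the stack and not its proper moduli space. For $n=0$ and $d=g-1$, for instance, it has dimension $6g-6$, while the moduli space has dimension $4g-3$. Abreu, Andria, Pacini and Taboada \cite{AAPT} used polystable divisors to construct a complex of dimension $4g-3$ over $M_g^{\trop}$, as a combinatorial counterpart of Caporaso's space. For one-parameter families, Christ, Payne and Shen \cite{CPS} related polystable divisors to Mumford models.

The range of the question has since been determined. Fava, Pagani and Viviani \cite{FPV1,FPV3} classified the open substacks of the stack of torsion-free rank-$1$ sheaves that have a proper good moduli space over $\Mb$. They correspond to combinatorial data $\n$ called V-stabilities, and in general they do not come from a polarization. We denote the good moduli space by $\Jb_\n$ and call it a \emph{compactified universal Jacobian}.

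This paper has two goals. The first is to prove the theorem of Abreu and Pacini for every $\Jb_\n$. The second is to prove a converse, which recovers the spaces $\Jb_\n$ and the maps between them from the skeleta.

\subsection{The results}

We work over an algebraically closed field $k$ of any characteristic, with the trivial valuation, and we assume $2g-2+n>0$. Let $\J_d\to\M_{g,n}$ be the universal Jacobian of degree $d$. Let $\Pic_d^{\trop}$ be the set of isomorphism classes of pairs $(X,\xi)$, where $X$ is a stable $n$-pointed tropical curve of genus $g$ and $\xi\in\Pic^d(X)$. To a V-stability $\n$ of degree $d$ we attach a generalized cone complex $\Jt_\n$. Its cones are indexed by polystable pseudo-divisors and need not be simplicial.

\begin{Thm*}[\ref{prop:strata} and \ref{thm:skeleton}]
For every V-stability $\n$ of degree $d$, the embedding $\J_d\subset\Jb_\n$ is toroidal, and there is an isomorphism of extended generalized cone complexes
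\[
\Phi\col\ol\Sigma(\Jb_\n)\to\ol J^{\trop}_\n
\]
compatible with tropicalization and with the forgetful maps. The points of $\Jt_\n$ are the elements of $\Pic_d^{\trop}$. The retraction sends a smooth curve with a line bundle to its tropical curve with the specialized divisor class.
\end{Thm*}

We deduce that $\Jt_\n$ has pure dimension $4g-3+n$, is connected in codimension $1$, and has fibers $\Pic^d(X)/\Aut(X)$ over $\Mt$ (Theorem \ref{thm:trop}). Theorems 5.14 and 6.9 of \cite{AP} are the case in which $n=1$ and $\n$ is a quasistability condition. The case $n=0$ settles the question left open there.

As a subspace of $\J_d^{\an}$, the finite part of the skeleton does not depend on $\n$ (Proposition \ref{prop:independent}). Its cone structure, on the other hand, is a complete invariant.

\begin{Thm*}[\ref{thm:invariant}]
Let $\n$ and $\n'$ be V-stabilities for $(g,n)$ and $(g',n')$, of any degrees. The generalized cone complexes $\Jt_\n$ and $\Jt_{\n'}$ are isomorphic if and only if the toroidal embeddings $\Jb_\n$ and $\Jb_{\n'}$ are isomorphic, and then $(g,n)=(g',n')$. If $(g,n)\ne(2,0)$, every isomorphism of the complexes is induced by an isomorphism of the embeddings.
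\end{Thm*}

For $(g,n)=(2,0)$ there is a tropical automorphism which is not algebraic (Example \ref{exa:exotic}). Over a fixed base we can treat all morphisms.

\begin{Thm*}[\ref{thm:ff}]
Assume that $(g,n)\neq(1,1),(2,0)$. For all V-stabilities $\n$ and $\n'$, of any degrees, tropicalization is a bijection
\[
\Hom_{\Mb}(\Jb_\n,\Jb_{\n'})\longrightarrow\Hom_{\Mt}(\Jt_\n,\Jt_{\n'}).
\]
In the two excluded cases it is not injective.
\end{Thm*}

The closest earlier results to the last two theorems are the following. Compactified universal Jacobians were classified up to isomorphism over $\Mb$ by Kass and Pagani \cite{KP} in the fine classical case, and in general in \cite{FPV3}. We follow their use of the Franchetta theorem on the algebraic side. Feusi and Molcho \cite{FM} proved an equivalence between equivariant logarithmic compactifications of a Jacobian and tropical ones. There the morphisms lie over the tropical Jacobian by definition, whereas our tropical morphisms are only required to respect the cones. The automorphisms of $\Mt$ were found by Abreu and Pacini \cite{AP0} for $g=0$ and by Kannan \cite{K} in general. Theorem \ref{thm:invariant} uses their result.

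Section \ref{sec:prelim} fixes notation. Section \ref{sec:poly} studies polystable divisors and defines $\Jt_\n$. Section \ref{sec:skeleton} computes the skeleton. Section \ref{sec:morphisms} treats morphisms over $\Mt$, and Section \ref{sec:invariant} treats arbitrary isomorphisms.

\section{Graphs and tropical curves}\label{sec:prelim}

\subsection{Graphs}

A \emph{graph} $\Gamma$ means a stable weighted graph of genus $g$ with $n$ legs. We write $q_i$ for the vertex carrying the $i$-th leg, and also for the $i$-th marked point of a curve. Automorphisms act on half-edges, so reversing a loop is a nontrivial automorphism, which we call a \emph{flip}. We orient the edges when convenient, and write $s(e)$ and $t(e)$ for the ends of $e$. The \emph{canonical divisor} is given by $K(v)=2w(v)-2+\val(v)$, where $w$ is the weight and legs do not count in the valence. It is compatible with edge contractions.

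A \emph{flag} is a half-edge or a leg. A graph is \emph{trivalent} if every vertex has weight $0$ and three flags. Every graph is a contraction of a trivalent one. A \emph{vine} is a graph with two vertices and no loops. A set $W\subset V(\Gamma)$ is \emph{biconnected} if $W$ and $W^c$ are nonempty and span connected subgraphs. We write $E(W,W^c)$ for the set of edges joining $W$ to $W^c$, and $\delta_W$ for their number. Contracting all other edges gives a vine.

\begin{Lem}\label{lem:split}
Let $g\ge1$. Every graph with zero weights and no bridges is a contraction of a trivalent graph with no bridges. In particular such trivalent graphs exist. If $\Gamma$ is one of them and $(g,n)\neq(1,1)$, then $\Gamma$ has no loops, each vertex carries at most one leg, and each set $\{v\}$ is biconnected.
\end{Lem}

\begin{proof}
Suppose that a vertex $v$ has at least four flags. Choose a cycle through $v$. Divide the flags at $v$ into two sets of size at least two, each containing one half-edge of the cycle, and split $v$ accordingly into two vertices joined by a new edge. The new edge lies on a cycle, so no bridge is created. Iterating gives the first claim. For existence, start from a vertex with $g$ loops.

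If $(g,n)\ne(1,1)$, then $\Gamma$ has $2g-2+n\geq2$ vertices. A vertex $v$ is joined to each component of $\Gamma-v$ by at least two edges. Since $v$ has three flags, the last claims follow.
\end{proof}

\subsection{Tropical curves}

A vector $\ell\in\R_{\ge0}^{E(\Gamma)}$ defines a tropical curve $X$, in which the edges of length zero are contracted. If $\ell>0$ we call $\Gamma$ the graph of $X$. We say that $X$ is \emph{generic} if its edge lengths are linearly independent over $\mathbb Q$. For a piecewise linear function $f$ with integer slopes, $\dv f$ assigns to each point the sum of the outgoing slopes. Divisors of degree $d$ modulo these form $\Pic^d(X)$.

Let $\Gamma$ be the graph of $X$, and let $e^*\in H^1(\Gamma,\Z)$ be the class of the edge $e$. By \cite{MZ}, $\Pic^d(X)$ is a torsor under the real torus
\begin{equation}\label{eq:torus}
H^1(\Gamma,\R)/Q_\ell H_1(\Gamma,\Z),\qquad Q_\ell=\sum_e\ell(e)\,e^*\otimes e^*.
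\end{equation}
Moving a point by a distance $x$ along $e$ translates its class by $xe^*$. We have $e^*=0$ exactly when $e$ is a bridge, and contracting bridges does not change $\Pic^d(X)$.

\begin{Lem}\label{lem:generic}
Let $X$ be a generic tropical curve whose graph $\Gamma$ has no bridges.
\begin{enumerate}
\item Distinct divisors supported on $V(\Gamma)$ are not equivalent on $X$.
\item Every automorphism of $X$ is a product of flips, unless $n=0$ and $\Gamma$ is a vine with two equal weights.
\end{enumerate}
\end{Lem}

\begin{proof}
If $\dv f$ is supported on $V(\Gamma)$, then $f$ is linear on each edge. Its slopes along a cycle give an integer relation among the lengths, so they vanish. This proves (1). An automorphism of $X$ preserves each edge. If it sends $v$ to $v'\neq v$, then there are no legs at $v$ or $v'$, and every edge at $v$ or $v'$ joins $v$ to $v'$. This proves (2).
\end{proof}

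\subsection{Cone complexes}

Cones are rational polyhedral cones with a lattice, and their morphisms are integral linear maps. As in \cite{ACP,AP}, a \emph{generalized cone complex} is the colimit of a finite diagram of cones and face morphisms. A \emph{morphism} of such complexes is a continuous map whose restriction to each cone factors through a cone morphism into a cone of the target.

\section{Polystability and the universal tropical Jacobian}\label{sec:poly}

\subsection{V-stabilities}

The following notion is due to Fava, Pagani and Viviani \cite{FPV3}. We use degrees where they use Euler characteristics.

\begin{Def}
A \emph{V-stability} $\n$ of degree $d$ assigns an integer $\n_W$ to each biconnected set $W$ in each graph. This integer depends only on $\delta_W$, on the genus of the weighted subgraph spanned by $W$, and on the legs in $W$. Two conditions are required.
\begin{enumerate}
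\item[(V1)] $\n_W+\n_{W^c}+\delta_W-d\in\{0,1\}$. If the value is $0$, then $W$ is called \emph{degenerate}.
\item[(V2)] If $V(\Gamma)$ is the disjoint union of biconnected sets $W_1,W_2,W_3$, then the number of degenerate ones is $0$, $1$ or $3$, and $\sum_i(\n_{W_i}+\delta_{W_i}/2)-d$ lies in $\{1,2\}$, $\{1\}$ or $\{0\}$, respectively.
\end{enumerate}
\end{Def}

In (V2) any two of the $W_i$ are adjacent, so $\delta_{W_i}\geq2$. Hence the values $\n_W$ with $\delta_W=1$ are constrained only by (V1).

For $\E\subset E(\Gamma)$, let $\Gamma_\E$ be obtained by deleting the edges of $\E$. Let $\Gamma^\E$ be obtained by subdividing each $e\in\E$ into two edges $e^s$ and $e^t$, attached to $s(e)$ and $t(e)$. A \emph{type} is a triple $\alpha=(\Gamma,\E,D)$, where $D$ is a divisor of degree $d$ on $\Gamma^\E$ with value $-1$ at each new vertex. Thus $(\E,D)$ is a pseudo-divisor in the sense of \cite{AP}. For $W\subset V(\Gamma)$ put
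\[
d_W(\alpha)=D(W)-|\{e\in\E : e\text{ has at least one end in }W\}|.
\]
Then $d_W(\alpha)+d_{W^c}(\alpha)=d-|\E\cap E(W,W^c)|$.

\begin{Def}
A type $\alpha$ is \emph{$\n$-semistable} if $d_W(\alpha)\ge\n_W$ for every biconnected $W$. It is \emph{$\n$-polystable} if, in addition, $E(W,W^c)\subset\E$ whenever $W$ is degenerate and $d_W(\alpha)=\n_W$.
\end{Def}

There are finitely many semistable types. Indeed $D(W)$ is bounded for each biconnected $W$, and the sets $W$ cut out by the edges of a spanning tree already determine $D$.

\subsection{The cones}

For a type $\alpha=(\Gamma,\E,D)$ let $\tau_\alpha=\R_{\ge0}^{E(\Gamma^\E)}$. We identify the edges of $\Gamma^\E$ with the basis vectors. Let $\ell\col\tau_\alpha\to\R_{\geq0}^{E(\Gamma)}$ be the map that adds the lengths of $e^s$ and $e^t$. A point $u\in\tau_\alpha$ defines a tropical curve $X_u$ with lengths $\ell(u)$, a point $p_e(u)\in X_u$ for each $e\in\E$, and a divisor
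\[
\D_u=\sum_{v\in V(\Gamma)}D(v)\,v-\sum_{e\in\E}p_e(u).
\]
We call $u$ a \emph{corner} if $\ell(u)>0$ and every $p_e(u)$ is an end of $e$. In that case $\D_u(W)\geq d_W(\alpha)$ for all $W$. So $(\Gamma,\emptyset,\D_u)$ is semistable if $\alpha$ is, and we then say that $\D_u$ is semistable.

Let $L_\alpha\subset\R^{E(\Gamma^\E)}$ be the space of vectors
\[
\partial h=\sum_{e\in\E}\bigl(h(t(e))-h(s(e))\bigr)(e^s-e^t),
\]
where $h\col V(\Gamma)\to\R$ is constant on each component of $\Gamma_\E$. Equivalently, $L_\alpha$ consists of the vectors $\sum_{e\in\E}x_e(e^s-e^t)$ with $\sum x_ee^*=0$. Following the idea of \cite{AAPT}, define
\[
\sigma_\alpha=\text{the image of $\tau_\alpha$ in }\R^{E(\Gamma^\E)}/L_\alpha ,
\]
with the image of $\Z^{E(\Gamma^\E)}$ as lattice. Its dual monoid is $S_\alpha=\N^{E(\Gamma^\E)}\cap L_\alpha^\perp$, its interior $\sigma_\alpha^\circ$ is the image of $\tau_\alpha^\circ$, and
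\begin{equation}\label{eq:dim}
\dim\sigma_\alpha=|E(\Gamma)|+b_1(\Gamma)-b_1(\Gamma_\E).
\end{equation}
The map $\ell$ factors through $\sigma_\alpha$, so $\sigma_\alpha$ contains no line. The extended cone is $\ol\sigma_\alpha=\Hom(S_\alpha,[0,\infty])$. It receives a map from $\ol\tau_\alpha=[0,\infty]^{E(\Gamma^\E)}$. We use the same letter for a point of $\ol\tau_\alpha$ and its image.

Suppose that $u,u'\in\tau_\alpha$ and $u'-u=\partial h$. Extend $h$ to $X_u$ with slope $\pm1$ between $p_e(u)$ and $p_e(u')$ and slope $0$ elsewhere. Its divisor is $\D_{u'}-\D_u$. So there is a well defined map
\[
c_\alpha\col\sigma_\alpha\to\Pic_d^{\trop},\qquad u\mapsto(X_u,[\D_u]).
\]
For polystable types there are no other equivalences. When $\n$ comes from a polarization, this is proved in \cite{AAPT} and \cite{CPS}.

\begin{Prop}\label{prop:unique}
Let $\alpha=(\Gamma,\E,D)$ and $\alpha'=(\Gamma,\E',D')$ be $\n$-polystable. Let $u\in\tau_\alpha^\circ$ and $u'\in\tau_{\alpha'}^\circ$ satisfy $\ell(u)=\ell(u')$ and $\D_u\sim\D_{u'}$. Then $\alpha=\alpha'$ and $u'-u\in L_\alpha$.
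\end{Prop}

\begin{proof}
Write $\D_{u'}-\D_u=\dv f$, and orient the edges so that $f(s(e))\le f(t(e))$. Let $a_e$ be the initial slope of $f$ along $e$. Put $y_e=u(e^t)$ if $e\in\E$ and $y_e=0$ otherwise, and define $y'_e$ in the same way. The slope of $f$ along $e$ goes up by one at $p_e(u)$ and down by one at $p_e(u')$. Hence
\begin{equation}\label{eq:slope}
f(t(e))-f(s(e))=a_e\ell(e)+y_e-y_e',\qquad 0\le y_e,y_e'<\ell(e).
\end{equation}
If the left side is zero, then $a_e=0$ and $y_e=y_e'$, so $e$ lies in both $\E$ and $\E'$ or in neither. If it is positive, then $a_e\geq0$, and $a_e\ge1$ when $e\notin\E$.

Let $e_0$ be an edge for which it is positive. Let $Z$ be the component containing $s(e_0)$ of the subgraph spanned by the vertices where $f\le f(s(e_0))$. Let $W^c$ be the vertex set of the component of $\Gamma-Z$ containing $t(e_0)$. Then $W$ is biconnected and $e_0\in E(W,W^c)$. Every edge of this cut has its $W$-end in $Z$, and $f$ is strictly larger at its other end.

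Now compare degrees on the closed subgraph spanned by $W$. There $\D_{u'}$ has degree $d-d_{W^c}(\alpha')$, the divisor $\D_u$ has degree $d_W(\alpha)+|\E\cap E(W,W^c)|$, and the degree of $\dv f$ is the sum of the $a_e$ over the cut. Therefore
\[
d-\n_W-\n_{W^c}\ \ge\ d-d_W(\alpha)-d_{W^c}(\alpha')\ =\ |\E\cap E(W,W^c)|+\sum_{e\in E(W,W^c)}a_e\ \ge\ \delta_W.
\]
By (V1), equality holds throughout. So $W$ is degenerate, $d_W(\alpha)=\n_W$ and $d_{W^c}(\alpha')=\n_{W^c}$. By polystability the cut lies in $\E\cap\E'$, and then $a_e=0$ on the cut.

We have shown that $\E=\E'$ and that every $a_e$ is zero. The final slopes of $f$ then vanish too, so $D=D'$. By \eqref{eq:slope}, $u'-u=\partial(f|_{V(\Gamma)})$.
\end{proof}

\begin{Exa}\label{exa:vine}
Let $\Gamma$ be a vine with vertices $v,w$ and $\delta\geq2$ edges. Put
\[
N=(d-\n_w)v+(d-\n_v)w,\qquad r=d-\n_v-\n_w\in\{\delta-1,\delta\}.
\]
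A type is semistable if and only if $D\le N$ on $\{v,w\}$. For each $\E$ with $|\E|=r$ there is a type $\alpha_\E$ with $D=N$ on $\{v,w\}$, and it is polystable. A divisor of semistable type is $N$ minus $r$ points, with at most one in each open edge. Since $r\le\delta$, it equals $\D_u$ for some $\E$ and some $u\in\tau_{\alpha_\E}$. The divisors at the corners of $\tau_{\alpha_\E}$ are $N-iv-(r-i)w$ for $0\le i\le r$. They are all the semistable divisors on $\Gamma$.
\end{Exa}

\begin{Def}\label{def:Jtrop}
Consider the diagram with one cone $\sigma_\alpha$ for each isomorphism class of $\n$-polystable types, whose arrows are all the face morphisms $F\col\sigma_\beta\to\sigma_\alpha$ with $c_\alpha F=c_\beta$. The \emph{universal tropical Jacobian} $\Jt_\n$ is its colimit, and $\ol J_\n^{\trop}$ is the colimit of the extended cones. The image of an arrow $\sigma_\beta\to\sigma_\alpha$ is called a \emph{face of type $\beta$}. The maps $\ell$ define a morphism $\pi^{\trop}\col\Jt_\n\to\Mt$, which extends to the compactifications.
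\end{Def}

\begin{Exa}\label{exa:esteves}
Let $n=1$ and let $\mu$ be a universal polarization. Let $\n_W$ be the least integer which is $\geq\mu(W)-\delta_W/2$, with strict inequality if $q_1\in W$. This V-stability has no degenerate sets, and its polystable types are the quasistable pseudo-divisors of \cite{AP}. All $L_\alpha$ vanish, and the specializations used in \cite{AP} are among our arrows. Theorem \ref{thm:skeleton}(1) shows that the remaining arrows identify no further points. So $\Jt_\n$ is the complex $J^{\trop}_{\mu,g}$ of \cite{AP}.
\end{Exa}

\section{The skeleton of a compactified universal Jacobian}\label{sec:skeleton}

\subsection{The compactified universal Jacobians}

Let $I$ be a torsion-free rank-$1$ sheaf of degree $d$ on a stable pointed curve $C$ with dual graph $\Gamma$. Let $\E$ be the set of nodes where $I$ is not invertible. The curve $\mathbb P(I^\vee)$ has dual graph $\Gamma^\E$, and $I$ is the pushforward of $\mathcal O(-1)$. The same holds in families; see \cite[Proposition 5.5]{EP} and \cite[Section 6.2]{AP}. If $D$ is the multidegree of $\mathcal O(-1)$, we call $\alpha=(\Gamma,\E,D)$ the \emph{type} of $(C,I)$. The restriction $I_W$ of $I$ to the subcurve given by $W$, taken modulo torsion, has degree $d_W(\alpha)$. We also write $d_W(I)$ for this number.

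We use the following results of Fava, Pagani and Viviani; see \cite[Theorem A]{FPV3} and \cite[Propositions 5.12 and 6.17]{FPV1}.

\begin{Thm}\label{thm:FPV}
The pairs $(C,I)$ of $\n$-semistable type form an open substack $\U_\n$ of the stack of all pairs of degree $d$. It has a relative good moduli space $\pi\col\Jb_\n\to\Mb$, with $\pi$ representable and proper, and $\pi^{-1}(\M_{g,n})=\J_d$. Over a geometric point $C$, the closed points of the fiber of $\U_\n$ are the sheaves of $\n$-polystable type, and they correspond bijectively to the closed points of the fiber of $\pi$. Every nonempty open substack with a proper relative good moduli space is of the form $\U_\n$.
\end{Thm}

For $n=0$ these spaces are Caporaso's compactifications \cite{FPV3}. Example \ref{exa:esteves} gives Esteves' compactification.

We next recall the deformation theory of a pair from Casalaina-Martin, Kass and Viviani (\cite[Sections 3 and 5]{CKV1} and \cite[Section 7]{CKV2}). Marked points only add variables $z_j$ below. Let $(C,I)$ have type $\alpha$ over an algebraically closed field $\kappa\supset k$. Its miniversal deformation ring has the form
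\[
A=\kappa[[\,x_f\ (f\in E(\Gamma^\E)),\ z_1,\dots,z_m\,]],
\]
with the following properties.
\begin{enumerate}
\item[(a)] The node $e$ deforms as $ab=t_e$, where $a$ and $b$ are coordinates on the branches $s(e)$ and $t(e)$. If $e\notin\E$, then $t_e=x_e$. If $e\in\E$, then $t_e=x_{e^s}x_{e^t}$, and the universal sheaf $\I$ is formally isomorphic at the node to the ideal $(a-x_{e^s},b-x_{e^t})$.
\item[(b)] The group $T=\Aut(I)$ is the torus of functions $\lambda\col V(\Gamma)\to\mathbb G_m$ which are constant on the components of $\Gamma_\E$. For $e\in\E$ it acts on $x_{e^s}$ by $\lambda(t(e))/\lambda(s(e))$ and on $x_{e^t}$ by the inverse. It fixes the other variables.
\end{enumerate}
By (b), $A^T=\kappa[[S_\alpha]][[z_1,\dots,z_m]]$. In (a) the ideal is isomorphic to $(b,x_{e^s})$, so its dual is isomorphic to $(a,x_{e^s})$. The two charts of $\mathbb P(\I^\vee)$ are therefore $aa'=x_{e^s}$ and $bb'=x_{e^t}$. This gives a third property.
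\begin{enumerate}
\item[(c)] For every $f\in E(\Gamma^\E)$, the variable $x_f$ is a smoothing parameter for the node $f$ of $\mathbb P(\I^\vee)$.
\end{enumerate}

\subsection{The stratification of $\Jb_\n$}

For a toroidal embedding, let $\Eff$ be the \'etale sheaf of effective Cartier divisors supported on the boundary. It is locally constant on each stratum. The \emph{monodromy group} of a stratum is the image of its fundamental group in the automorphism group of a stalk. For a polystable type $\alpha$, let $\J_\alpha\subset\Jb_\n$ be the locus of points whose polystable sheaf has type isomorphic to $\alpha$.

\begin{Prop}\label{prop:strata}
The inclusion $\J_d\subset\Jb_\n$ is a toroidal embedding of Deligne--Mumford stacks. Its strata are the loci $\J_\alpha$. The stalk of $\Eff$ on $\J_\alpha$ is $S_\alpha$, and the monodromy group is the image of $\Aut(\alpha)$.
\end{Prop}

\begin{proof}
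Let $w$ be a geometric point, given by a pair $(C,I)$ of polystable type $\alpha$. Pass to an \'etale chart of $\Mb$. Then $I$ is a closed point of $\U_\n$ with stabilizer $T$. By \cite[Theorem 4.12]{AHR}, the good moduli space morphism is \'etale locally at $w$ of the form $[\Spec B/T]\to\Spec B^T$, with $I$ a fixed point. The completion of $B$ at that point is $A$. So the completed local ring at $w$ is
\[
A^T=\kappa[[S_\alpha]][[z_1,\dots,z_m]].
\]
The boundary is the zero locus of $\prod_et_e=\prod_fx_f$. This monomial lies in the interior of $S_\alpha$, so its zero locus is the whole toric boundary. Hence the embedding is toroidal and $\Eff_w=S_\alpha$.

The stratum through $w$ is formally the image of the locus in $\Spec A$ where all $x_f$ vanish. By (c), the type is constant on this locus. So the type is constant on each stratum, and $\J_\alpha$ is a union of strata of codimension $\dim\sigma_\alpha$. Moreover, the isomorphisms between the type of a point and $\alpha$ form an $\Aut(\alpha)$-torsor $\widetilde\J_\alpha\to\J_\alpha$.

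We finish as in \cite[Section 7]{ACP} and \cite[Section 6]{AP}. A sheaf of type $\alpha$ is the pushforward of a line bundle of fixed multidegree on the normalization of $C$ at $\E$. Hence $\widetilde\J_\alpha$ is the image of a relative Picard stack of fixed multidegree over $\prod_v\M_{w(v),n(v)}$, where $n(v)$ is the number of flags at $v$. That stack is irreducible. So $\J_\alpha$ is a single stratum and $\widetilde\J_\alpha$ is connected. By (c), the labelling of the divisors $x_f=0$ by the edges of $\Gamma^\E$ is intrinsic. Thus the pullback of $\Eff$ to $\widetilde\J_\alpha$ is the constant sheaf $S_\alpha$, with the natural action of $\Aut(\alpha)$. Since the torsor is connected, the monodromy group is the image of $\Aut(\alpha)$.
\end{proof}

\subsection{The tropicalization of $\Jb_\n$}

By \cite[Section 6]{ACP} and Proposition \ref{prop:strata}, the compact Hausdorff space $\Jb_\n^{\an}$ has a retraction $\p$ onto its skeleton $\ol\Sigma(\Jb_\n)$. The skeleton is the colimit of a diagram of face morphisms between the extended cones $\ol\sigma_\alpha$. There is an arrow from $\ol\sigma_\beta$ to $\ol\sigma_\alpha$ exactly when $\J_\alpha$ lies in the closure of $\J_\beta$, and every face of $\sigma_\alpha$ is the image of an arrow. Let $j_\alpha\col\ol\sigma_\alpha\to\ol\Sigma(\Jb_\n)$ be the natural maps. The finite part of the skeleton is
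\begin{equation}\label{eq:cells}
\Sigma(\Jb_\n)=\p(\J_d^{\an})=\ol\Sigma(\Jb_\n)\cap\J_d^{\an}=\coprod_\alpha\sigma_\alpha^\circ/\Aut(\alpha).
\end{equation}

Let $A$ be the deformation ring of a pair of polystable type $\alpha$. Let $\rho\col A\to R$ be a homomorphism, not necessarily local, to the ring of a real valuation $\nu$. It defines a point $x_\rho\in\Jb_\n^{\an}$ and a vector $u(\rho)=(\nu(\rho(x_f)))_f\in\ol\tau_\alpha$. The retraction records the valuations of the monomials, so
\begin{equation}\label{eq:retraction}
\p(x_\rho)=j_\alpha(u(\rho)).
\end{equation}

\begin{Lem}\label{lem:points}
Every point of $\Jb_\n^{\an}$ is $x_\rho$ for some $A$ and some local homomorphism $\rho$. In other words, it comes from a family of sheaves with polystable special fiber.
\end{Lem}

\begin{proof}
By properness the point is represented by a map $\Spec R\to\Jb_\n$. We may assume that the fraction field $\mathbb K$ is complete and algebraically closed, with value group $\R$. Choose a coefficient field $\kappa\supset k$ in $R$. We obtain a local homomorphism $\rho_0\col A^T\to R$, and we must extend it to $A$.

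Let $F\subset S_\alpha$ be the set of monomials not killed by $\rho_0$, and let $B\subset E(\Gamma^\E)$ be the union of their supports. Some $m_0\in F$ has support $B$. Every element of $S_\alpha\cap\N^B$ divides a power of $m_0$ in $S_\alpha$, so $F=S_\alpha\cap\N^B$. The group generated by $F$ is $\Lambda=\Z^B\cap L_\alpha^\perp$, and $\rho_0$ defines a homomorphism $\Lambda\to\mathbb K^*$. The linear form $\nu\rho_0$ is positive on the nonzero points of $\Lambda_\R\cap\R_{\ge0}^B$. By convex duality it is the restriction of a linear form $u$ on $\R^B$ with positive coefficients. Since $\Lambda$ is a direct summand of $\Z^B$, we can extend $\rho_0$ to a homomorphism $\Z^B\to\mathbb K^*$ with valuation $u$. This defines $\rho(x_f)$ in the maximal ideal for $f\in B$. Put $\rho(x_f)=0$ for $f\notin B$, and $\rho(z_j)=\rho_0(z_j)$.
\end{proof}

\begin{Def}
The \emph{tropicalization map} $\trop\col\Jb_\n^{\an}\to\ol J_\n^{\trop}$ sends $x_\rho$, with $\rho$ local, to the image of $u(\rho)$. Theorem \ref{thm:skeleton} shows that it does not depend on the choice of $\rho$.
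\end{Def}

On the interior there is a second map, which does not involve $\n$. Represent a point of $\J_d^{\an}$ by a smooth curve $C$ and a line bundle $L$ over a complete algebraically closed valued field. Let $X$ be the tropical curve of $C$. Retracting a divisor of $L$ to $X$ gives a well defined class in $\Pic^d(X)$; see \cite{BR}. We obtain a map
\[
\cl\col\J_d^{\an}\to\Pic_d^{\trop}.
\]
It is surjective. Indeed every $X$ occurs \cite{ACP}, and if the value group is $\R$ then every point of $X$ is the retraction of a point of $C$. If $L$ extends to a line bundle on a semistable model of $C$, then $\cl(C,L)$ is the class of the multidegree of the extension. Apply this to $\mathcal O(-1)$ on $\mathbb P(\I^\vee)$. By (c) we get, for $\rho$ local or not,
\begin{equation}\label{eq:class}
\cl(x_\rho)=c_\alpha(u(\rho))\qquad\text{whenever }u(\rho)\in\tau_\alpha.
\end{equation}

\begin{Thm}\label{thm:skeleton}
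Let $\n$ be a V-stability of degree $d$.
\begin{enumerate}
\item The maps $c_\alpha$ identify $\Jt_\n$ with $\Pic_d^{\trop}$, and $\Jt_\n=\coprod_\alpha\sigma_\alpha^\circ/\Aut(\alpha)$. Every face of every $\sigma_\alpha$ has a unique type.
\item There is an isomorphism of extended generalized cone complexes $\Phi$ which makes the following diagram commute:
\[
\xymatrix@C=38pt{
\Jb_\n^{\an}\ar@/^1.6pc/[rr]^{\trop}\ar[d]_{\pi^{\an}}\ar[r]^-{\p}&\ol\Sigma(\Jb_\n)\ar[d]\ar[r]^-{\Phi}&\ol J_\n^{\trop}\ar[d]^{\pi^{\trop}}\\
\Mb^{\an}\ar[r]^-{\p}&\ol\Sigma(\Mb)\ar[r]^-{\cong}&\ol M_{g,n}^{\trop}.
}
\]
\item The restriction of $\trop$ to $\J_d^{\an}$ is $\cl$.
\end{enumerate}
\end{Thm}

\begin{proof}
Using \eqref{eq:cells}, define $c\col\Sigma(\Jb_\n)\to\Pic_d^{\trop}$ to be $c_\alpha$ on $\sigma_\alpha^\circ$. It is injective by Proposition \ref{prop:unique}. By Lemma \ref{lem:points}, every point of $\J_d^{\an}$ is $x_\rho$ with $u(\rho)\in\tau_\alpha^\circ$ for some $\alpha$. So \eqref{eq:retraction} and \eqref{eq:class} give $c\circ\p=\cl$. Since $\cl$ is surjective, $c$ is bijective.

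We claim that $c\circ j_\alpha=c_\alpha$ on the whole closed cone $\sigma_\alpha$. Given $u\in\tau_\alpha$, take the monomial valuation on $A$ with weight $u(f)$ on $x_f$ and weight $0$ on the $z_j$. Let $\rho$ be the inclusion of $A$ in its valuation ring. Then
\[
c(j_\alpha(u))=c(\p(x_\rho))=\cl(x_\rho)=c_\alpha(u).
\]

It follows that a face morphism $F\col\sigma_\beta\to\sigma_\alpha$ satisfies $c_\alpha F=c_\beta$ if and only if it satisfies $j_\alpha F=j_\beta$. By continuity the second equation then holds on $\ol\sigma_\beta$. So the diagram of Definition \ref{def:Jtrop} is obtained from the diagram of the skeleton by adding arrows which commute with the maps to the colimit. The two colimits are therefore the same. This gives $\Phi$ and (1).

By \eqref{eq:retraction} we have $\Phi\circ\p=\trop$, and (3) follows. Finally, by (a), the valuations of the smoothing parameters $t_e$ at $x_\rho$ form the vector $\ell(u(\rho))$. By \cite{ACP} this vector is the image of $\pi^{\an}(x_\rho)$ in $\ol M_{g,n}^{\trop}$. Hence the diagram commutes.
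\end{proof}

From now on we identify $\Sigma(\Jb_\n)$, $\Jt_\n$ and $\Pic_d^{\trop}$. Let $X$ be a tropical curve with graph $\Gamma$ and lengths $\ell_X$. For a polystable type $\alpha$ on $\Gamma$, let $Z_\alpha\subset\Pic^d(X)$ be the set of classes $[\D_u]$ with $u\in\tau_\alpha$ and $\ell(u)=\ell_X$. It is a translate of the image of the polytope $\sum_{e\in\E}[0,\ell_X(e)]\,e^*$, which has dimension $\dim\sigma_\alpha-|E(\Gamma)|$. By Theorem \ref{thm:skeleton}, these finitely many compact \emph{cells} cover $\Pic^d(X)$.

\begin{Lem}\label{lem:lift}
Let $\Gamma$ be a graph.
\begin{enumerate}
\item Let $\beta$ be a polystable type on a contraction $\Gamma_0$ of $\Gamma$, possibly on $\Gamma$ itself. There is a polystable type $\alpha$ on $\Gamma$ such that $\sigma_\alpha$ has dimension $|E(\Gamma)|+b_1(\Gamma)$ and has a face of type $\beta$.
\item If $e\in E(\Gamma)$ is not a bridge, there is a polystable type $(\Gamma,\E,D)$ with $e\in\E$.
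\end{enumerate}
\end{Lem}

\begin{proof}
The stratum $\J_\beta$ maps onto the locus of curves with graph $\Gamma_0$. Since $\pi$ is proper, the closure of $\J_\beta$ contains a stratum $\J_{\alpha'}$ with $\alpha'$ a type on $\Gamma$. So $\sigma_{\alpha'}$ has a face of type $\beta$. A torus covered by finitely many cells is covered by those of full dimension. Hence an interior point of $\sigma_{\alpha'}$ lies in the image of a cone $\sigma_\alpha$ of the stated dimension, and then $\sigma_\alpha$ has a face of type $\alpha'$. This proves (1).

For (2), fix a Lebesgue measure on $H^1(\Gamma,\R)$ and let the length of $e$ tend to infinity, keeping the other lengths fixed. The volume of the torus \eqref{eq:torus} is proportional to $\det Q_\ell$, which tends to infinity because $e^*\neq0$. The cells with $e\notin\E$ have bounded volume, so they cannot cover the torus.
\end{proof}

\begin{Thm}\label{thm:trop}
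The complex $\Jt_\n$ has pure dimension $4g-3+n$ and is connected in codimension $1$. The fiber of $\pi^{\trop}$ over $X$ is homeomorphic to $\Pic^d(X)/\Aut(X)$.
\end{Thm}

\begin{proof}
Purity follows from \eqref{eq:dim} and Lemma \ref{lem:lift}(1), applied to trivalent graphs.

Fix $X$ with trivalent graph $\Gamma$. The complement in $\Pic^d(X)$ of the cells of codimension at least $2$ is connected. If two cells of full dimension meet at a point of this complement, then their cones have faces of the same type and of codimension at most $1$. So the maximal cones over $\Gamma$ are connected in codimension $1$. Any two trivalent graphs are joined by a chain in which consecutive graphs have a common contraction $\Gamma_0$ along one non-loop edge \cite[Fact 4.12]{C2}. By Lemma \ref{lem:lift}(1) there is a cone of dimension $4g-4+n$ over $\Gamma_0$, and it is a face of a maximal cone over each of the two graphs. This proves connectedness in codimension $1$.

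The map $\Pic^d(X)\to\Jt_\n$ is continuous, because it is so on each cell. It induces a continuous bijection from the compact space $\Pic^d(X)/\Aut(X)$ to the Hausdorff fiber.
\end{proof}

\begin{Prop}\label{prop:independent}
Let $Y\subset\J_d^{\an}$ be the set of points which are alone in their fiber of $\cl$. Then $\Sigma(\Jb_\n)$ is the closure of $Y$ in $\J_d^{\an}$. In particular, the subspace $\Sigma(\Jb_\n)$ and the retraction of $\J_d^{\an}$ onto it depend only on $d$.
\end{Prop}

\begin{proof}
The fibers of $\cl$ are those of $\p$, so $Y\subset\Sigma(\Jb_\n)$. The latter set is closed in $\J_d^{\an}$, being a retract. Now let $\sigma_\alpha$ be a maximal cone. Then $\J_\alpha$ is a point, with completed local ring $k[[S_\alpha]]$. Let $u\in\sigma_\alpha^\circ$ be injective as a function on $S_\alpha$. A point $x$ with $\p(x)=j_\alpha(u)$ is given by a semivaluation on $k[[S_\alpha]]$, centered at the maximal ideal, which takes distinct values on distinct monomials. It is therefore monomial, that is, $x=\p(x)$. So $j_\alpha(u)\in Y$. These points are dense in $\Sigma(\Jb_\n)$ by Theorem \ref{thm:trop}. Finally, $\p(x)$ is the only point of $\Sigma(\Jb_\n)$ with the same image as $x$ under $\cl$.
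\end{proof}

\begin{Rem}
The description by divisor classes does not extend to the points at infinity. Take a vine with two edges for which $r=1$ in Example \ref{exa:vine}, and give the edges lengths $l+c$ and $l$. If $p_c$ is the point of the first edge at distance $c$ from $v$, then $N+v-2w\sim N-p_c$. As $l\to\infty$, the left side tends to a divisor which does not depend on $c$, while the right sides tend to distinct polystable divisors. So polystable representatives are not unique for any equivalence relation on extended tropical curves that contains the limits of linear equivalences. Compare \cite[Remark 5.16]{AP}.
\end{Rem}

\section{Morphisms of universal tropical Jacobians}\label{sec:morphisms}

Let $\n$ and $\n'$ be V-stabilities for $(g,n)$, of degrees $d$ and $d'$. A morphism $f\col\Jb_\n\to\Jb_{\n'}$ over $\Mb$ pulls the boundary back to the boundary. So it acts on the sheaves $\Eff$, and it induces a morphism of generalized cone complexes $\Sigma(f)\col\Jt_\n\to\Jt_{\n'}$ over $\Mt$, characterized by $\Sigma(f)\circ\cl=\cl\circ f^{\an}$.

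A \emph{tautological divisor} is an expression $M=aK+\sum_ib_iq_i$ with integer coefficients, where $a=0$ if $g=1$. It defines a divisor on each graph, and the line bundle $\mathcal O(M)=\omega^{a}(\sum b_iq_i)$ on each stable curve. For $m\in\Z$ with $d'=md+\deg M$, define
\begin{align*}
f_{m,M}&\col\J_d\to\J_{d'}, & (C,L)&\mapsto(C,L^m\otimes\mathcal O(M)),\\
\psi_{m,M}&\col\Jt_\n\to\Jt_{\n'}, & (X,\xi)&\mapsto(X,m\xi+M).
\end{align*}
We have $\psi_{m,M}\circ\cl=\cl\circ f_{m,M}^{\an}$. So $\psi_{m,M}$ is the restriction of $\p\circ f^{\an}_{m,M}$ to the skeleton, and it is continuous. It need not send cones into cones.

\subsection{Tropical morphisms are affine}

Fix a morphism of generalized cone complexes $\phi\col\Jt_\n\to\Jt_{\n'}$ over $\Mt$. We first describe it on one cone.

\begin{Lem}\label{lem:local}
Let $\alpha=(\Gamma,\E,D)$ be $\n$-polystable. There are a divisor $M_\alpha$ on $\Gamma$ and numbers $\epsilon_{\alpha,e}\in\{-1,0,1\}$ such that
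\begin{equation}\label{eq:local}
\phi(X_u,[\D_u])=\Bigl(X_u,\Bigl[M_\alpha-\sum_{e\in\E}\epsilon_{\alpha,e}\,p_e(u)\Bigr]\Bigr)\qquad\text{for all }u\in\tau_\alpha.
\end{equation}
If $u$ is a corner, the class on the right contains an $\n'$-semistable divisor on $\Gamma$.
\end{Lem}

\begin{proof}
We have $\phi c_\alpha=c_\beta F$ for a cone morphism $F\col\sigma_\alpha\to\sigma_\beta$. After replacing $\sigma_\beta$ by a face, $F$ sends the interior to the interior. For each $u\in\sigma_\alpha^\circ$, some isomorphism from $\Gamma$ to the graph of $\beta$ matches $\ell(u)$ with $\ell(Fu)$. There are finitely many isomorphisms, and each works on a linear subspace. So one of them works for all $u$. We may thus assume that $\beta=(\Gamma,\E',D')$ and $\ell F=\ell$.

The fiber of $\ell\col\sigma_\beta\to\R^{E(\Gamma)}_{\ge0}$ over a basis vector $e$ is a single point if $e\notin\E'$ or if $e$ is a bridge. Otherwise it is the segment from $e^s$ to $e^t$. In this case choose an oriented cycle $\gamma$ with $e^*(\gamma)=1$. The integral form $u\mapsto\sum_{f\in\E'}f^*(\gamma)u(f^s)$ vanishes on $L_\beta$ and takes the values $1$ and $0$ at the ends of the segment. So the ends are its only lattice points.

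Hence $F$ lifts to a linear map $\widetilde F\col\tau_\alpha\to\tau_\beta$ which sends each basis vector over $e$ to a basis vector over $e$. For $e\in\E'$, the point $p_e(\widetilde Fu)$ is then either a fixed end of $e$, or $p_e(u)$, or the mirror image of $p_e(u)$ in $e$. The last two cases occur only for $e\in\E$. The mirror image is equivalent to $s(e)+t(e)-p_e(u)$, and \eqref{eq:local} follows. The last claim holds because $\widetilde F$ sends corners to corners.
\end{proof}

\begin{Prop}\label{prop:affine}
Assume that $g\ge1$ and $(g,n)\neq(1,1),(2,0)$. Then $\phi=\psi_{\epsilon,M}$ for some $\epsilon\in\{-1,0,1\}$ and some tautological divisor $M$. Moreover, any map $\psi_{m,M}$ determines $m$ and the coefficients of $M$.
\end{Prop}

\begin{proof}
\emph{Step 1: vines.} For $1\le i\le n$, let $\Theta_i$ be the vine with two edges and a vertex $v$ of weight $0$ carrying only the $i$-th leg. If $g\geq2$, let $\Theta_0$ be the vine with three edges and a vertex $v$ of weight $0$ without legs. Call the other vertex $w$. Fix a generic curve $X_i$ with graph $\Theta_i$. Since $(g,n)\neq(2,0)$, Lemma \ref{lem:generic} shows that $\Aut(X_i)$ is trivial. So $\phi$ induces a map $\phi_i\col\Pic^d(X_i)\to\Pic^{d'}(X_i)$.

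Use the notation of Example \ref{exa:vine}, and note that $r\ge1$. For each $\alpha=\alpha_\E$ and each $e\in\E$, equation \eqref{eq:local} gives
\[
\phi_i(N-rv)-\phi_i(N-(r-1)v-w)=\epsilon_{\alpha,e}\,[w-v].
\]
The left side depends neither on $\E$ nor on $e$. By Lemma \ref{lem:generic}(1), all the $\epsilon_{\alpha,e}$ are equal to one number $\epsilon_i$. Thus $\phi_i(\xi)-\epsilon_i\xi$ is constant on each cell $Z_{\alpha_\E}$, and is the class of a divisor on $\Theta_i$. These cells cover $\Pic^d(X_i)$, and all of them contain $N-rv$. Hence there is a divisor $M_i$ on $\Theta_i$ with
\begin{equation}\label{eq:vine}
\phi_i(\xi)=\epsilon_i\xi+M_i\qquad\text{for all }\xi\in\Pic^d(X_i).
\end{equation}
Put $b_i=M_i(v)$ for $i\geq1$. Put $a=M_0(v)$ if $g\ge2$, and $a=0$ if $g=1$. Let $M=aK+\sum b_iq_i$.

\emph{Step 2: trivalent graphs without bridges.} Let $\Gamma$ be such a graph and let $v$ be a vertex. By Lemma \ref{lem:split}, contracting the edges not incident to $v$ gives one of the vines $\Theta_{i}$, with $v$ as its distinguished vertex. Write $i=i(v)$. We have $K(v)=1$ if $i=0$, and $K(v)=0$ otherwise. So $M(v)=M_{i}(v)$ in both cases.

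Let $\alpha=(\Gamma,\E,D)$ be polystable. Compare \eqref{eq:local} with \eqref{eq:vine} at points $u\in\tau_\alpha$ with $X_u=X_{i}$ under this contraction. First put every $p_e(u)$ at $w$. By Lemma \ref{lem:generic}(1) we may compare the coefficients of $v$, and we find
\[
M_\alpha(v)=\epsilon_{i(v)}D(v)+M(v).
\]
Next move a single $p_e(u)$ to $v$. We find $\epsilon_{\alpha,e}=\epsilon_{i(v)}$ for every $e\in\E$ incident to $v$.

By Lemma \ref{lem:lift}(2), each edge of $\Gamma$ lies in $\E$ for some $\alpha$. So $\epsilon_{i(v)}$ is the same for adjacent vertices. Every index $i$ occurs in $\Gamma$, hence all the $\epsilon_i$ are equal to one number $\epsilon$. Now \eqref{eq:local} says that $\phi=\psi_{\epsilon,M}$ on every closed cone over $\Gamma$. In particular $d'=\epsilon d+\deg M$. By Lemmas \ref{lem:split} and \ref{lem:lift}(1), the equality $\phi=\psi_{\epsilon,M}$ holds over every graph with zero weights and no bridges.

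\emph{Step 3: trivalent graphs with bridges.} Let $\alpha$ be a polystable type on such a graph $\Gamma$, and let $u\in\tau^\circ_\alpha$ be such that $X=X_u$ is generic. Let $\xi\in\Pic^{d'}(X)$ be the class on the right of \eqref{eq:local}, and let $\xi'=[\epsilon\D_u+M]$. Let $X'$ be obtained from $X$ by contracting the bridges. Apply \eqref{eq:local} and Step 2 to the point obtained from $u$ by setting the coordinates over the bridges to zero. We find that the images of $\xi$ and $\xi'$ in $\Pic^{d'}(X')\cong\Pic^{d'}(X)$ differ by an automorphism of $X'$.

If $n=0$, a bridge of $\Gamma$ has cycles on both sides. Then $X'$ has two edges which lie on no common cycle, so its graph is not a vine. Hence, for every $n$, the automorphism is a product of flips by Lemma \ref{lem:generic}(2). The loops of $X'$ are loops of $X$, so the automorphism lifts to $X$. Therefore $(X,\xi)\cong(X,\xi')$.

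We have shown that $\phi=\psi_{\epsilon,M}$ on a dense subset of every maximal cone. Both maps are continuous, so they are equal.

For the last claim, take a generic $X$ whose graph is trivalent without bridges. It has no nontrivial automorphism, by Lemmas \ref{lem:split} and \ref{lem:generic}. The map $\xi\mapsto m\xi+M$ on $\Pic^d(X)$ determines $m$ and the class of $M$. By Lemma \ref{lem:generic}(1) it determines the values of $M$ at the vertices, and these are the coefficients of $M$.
\end{proof}

\subsection{Tropical morphisms are algebraic}

The next lemma is essentially contained in \cite{FPV3}. We include a proof because we need the isomorphism to be the identity on the interior.

\begin{Lem}\label{lem:separating}
Suppose that $d=d'$ and that $\n_W=\n'_W$ whenever $\delta_W\geq2$. Then the identity of $\J_d$ extends to an isomorphism $\Jb_\n\to\Jb_{\n'}$ over $\Mb$.
\end{Lem}

\begin{proof}
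Consider a vine with one edge. If an automorphism exchanges its vertices, the pair $(\n_v,\n_w)$ is determined by $d$. Otherwise it can be any pair with sum $d-1$ or $d$, and any two such pairs are joined by steps which change one entry by $1$. So we may assume that $\n'\le\n$. Then $\U_\n\subset\U_{\n'}$, and we get a proper, representable, birational morphism $\Jb_\n\to\Jb_{\n'}$. Both stacks are normal by Proposition \ref{prop:strata}. By Zariski's main theorem it suffices to show that the fibers are finite.

Let $I$ be $\n$-polystable. Suppose that $I$ is invertible at a separating node $e$ whose sides $W,W^c$ are degenerate for $\n'$. Then $d_W(I)+d_{W^c}(I)=\n'_W+\n'_{W^c}+1$, and we may assume that $d_W(I)=\n'_W$. The sheaf $I$ specializes isotrivially to $I_W\oplus I_{W^c}(-e)$. This lowers $d_{W^c}$ to $\n'_{W^c}$ and leaves $d_Z$ unchanged for every other biconnected set $Z$. Doing this at all such nodes gives an $\n'$-polystable sheaf $I'$, which represents the image of $I$. A gluing at a separating node is unique up to isomorphism, so $I'$ determines $I$ up to finitely many choices.
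\end{proof}

\begin{Thm}\label{thm:ff}
If $(g,n)\neq(1,1),(2,0)$, then $f\mapsto\Sigma(f)$ is a bijection
\[
\Hom_{\Mb}(\Jb_\n,\Jb_{\n'})\longrightarrow\Hom_{\Mt}(\Jt_\n,\Jt_{\n'}).
\]
If $(g,n)$ is $(1,1)$ or $(2,0)$ and $\n=\n'$, it is not injective.
\end{Thm}

\begin{proof}
If $g=0$, then $\pi$ is finite and birational, hence an isomorphism, and both sets have one element. Assume that $g\geq1$ and $(g,n)\neq(1,1),(2,0)$.

\emph{Injectivity.} A morphism $f$ is determined by its restriction to $\J_d$. This is a map of torsors under the abelian scheme $\J_0$, so it is equivariant for an endomorphism of $\J_0$. The $l$-adic monodromy of $\J_0$ is the full symplectic group, so this endomorphism is an integer $m$. Then $f(L)\otimes L^{-m}$ is a section of $\J_{d'-md}\to\M_{g,n}$. By the Franchetta theorem, every such section is $\mathcal O(M)$ for a tautological divisor $M$. For $n\geq1$, where sections come from line bundles on the universal curve, this is \cite[Theorem 5.6]{FV}. For $n=0$ and $g\geq3$ it is the main theorem of \cite{S}. So $f$ restricts to $f_{m,M}$, and $\Sigma(f)=\psi_{m,M}$. By Proposition \ref{prop:affine}, $\Sigma(f)$ determines $f$.

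\emph{Surjectivity.} By Proposition \ref{prop:affine}, a tropical morphism has the form $\phi=\psi_{\epsilon,M}$. The map $f_{\epsilon,M}$ extends to the stack of all pairs by
\[
G(C,I)=(C,I^\epsilon\otimes\mathcal O(M)),\qquad\text{where }I^{-1}=I^\vee\text{ and }I^0=\mathcal O_C.
\]
Here we use that duality of torsion-free sheaves on nodal curves commutes with base change. We have $d_W(I^\vee)=d_{W^c}(I)-d$. So if $I$ is $\n$-semistable, then $d_W(G(I))\geq m_W$, where
\[
m_W=M(W)+\begin{cases}\n_W&\text{if }\epsilon=1,\\ \n_{W^c}-d&\text{if }\epsilon=-1,\\ 0&\text{if }\epsilon=0.\end{cases}
\]
The numbers $m_W$ satisfy (V1) in degree $d'$.

We claim that $m_W\geq\n'_W$ when $\delta_W\ge2$. It suffices to check this on a vine, with $W=\{v\}$. Take a generic curve with this graph. By Example \ref{exa:vine}, each $\n$-semistable divisor $D$ on the vine comes from a corner. By Lemmas \ref{lem:local} and \ref{lem:generic}(1), and since semistability is invariant under automorphisms, $\epsilon D+M$ is $\n'$-semistable. Choose $D$ with $D(v)=\n_v$ if $\epsilon\ge0$, and with $D(w)=\n_w$ if $\epsilon=-1$. Then $(\epsilon D+M)(v)=m_v$, and the claim follows.

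Put $\n''_W=\n'_W$ if $\delta_W\geq2$, and $\n''_W=m_W$ if $\delta_W=1$. This is a V-stability, and $G$ maps $\U_\n$ into $\U_{\n''}$. By the universal property of good moduli spaces \cite[Theorem 6.6]{Al} and Lemma \ref{lem:separating}, we obtain a morphism $f\col\Jb_\n\to\Jb_{\n''}\cong\Jb_{\n'}$ extending $f_{\epsilon,M}$. Then $\Sigma(f)=\phi$.

\emph{The exceptions.} If $(g,n)$ is $(1,1)$ or $(2,0)$, the universal curve has an involution $\iota$ which acts by $-1$ on Jacobians. The map $(C,I)\mapsto(C,\iota^*I)$ is a nontrivial automorphism of $\Jb_\n$ over $\Mb$. It preserves the isomorphism class of every pair, so it induces the identity of $\Jt_\n$.
\end{proof}

\section{The skeleton determines the Jacobian}\label{sec:invariant}

We now forget the map to $\Mt$, and show that the cone structure recovers it.

\begin{Prop}\label{prop:descend}
Let $\n$ and $\n'$ be V-stabilities for $(g,n)$ and $(g',n')$, and let $\phi\col\Jt_\n\to\Jt_{\n'}$ be an isomorphism of generalized cone complexes. Then $(g,n)=(g',n')$, and $\phi$ lies over an automorphism of $\Mt$.
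\end{Prop}

\begin{proof}
On each cone, $\phi$ and $\phi^{-1}$ are given by cone morphisms which send interior to interior. By Theorem \ref{thm:skeleton}(1), their composite on $\sigma_\alpha$ agrees at each interior point with an element of the finite group $\Aut(\alpha)$, hence equals one of them. So $\phi$ induces a bijection between isomorphism classes of polystable types, together with isomorphisms of the corresponding cones. These are compatible with the types of faces.

If $g=0$, then $\Jt_\n=M_{0,n}^{\trop}$, and no cone has two rays of the same type. We will see that this fails for $g\geq1$. So $g=0$ if and only if $g'=0$, and in that case the dimension gives $n=n'$. Assume from now on that $g,g'\geq1$.

The graph with one vertex and one loop carries two types: the type $\alpha_1$ with $\E=\emptyset$, and the type $\alpha_2$ with $\E\ne\emptyset$. Their cones have dimensions $1$ and $2$. For a polystable type $\alpha=(\Gamma,\E,D)$ and an edge $e$, consider the face of $\sigma_\alpha$ on which all other edges have length zero. It is
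\begin{itemize}
\item a ray which is not of type $\alpha_1$, if $e$ is a bridge;
\item a ray of type $\alpha_1$, if $e$ is not a bridge and $e\notin\E$;
\item a face of type $\alpha_2$, if $e$ is not a bridge and $e\in\E$. Its two rays have type $\alpha_1$ and primitive generators $e^s$ and $e^t$.
\end{itemize}
All rays of $\sigma_\alpha$, and all its faces of type $\alpha_2$, arise in this way.

Every maximal cone has a ray of type $\alpha_1$, and over a trivalent graph without bridges all rays have this type. So $\alpha_1$ is the only type shared by all the rays of some maximal cone. Hence $\phi$ preserves $\alpha_1$.

In a maximal cone, the rays which are not of type $\alpha_1$ correspond to the bridges. A trivalent graph has $2g-2+n$ vertices, so it has at most $2g-3+n$ bridges. Equality holds exactly for trees with $g$ loops attached, and such graphs exist. By \eqref{eq:dim}, a maximal cone over such a graph has all its loops in $\E$. It is simplicial and has $2g$ rays of type $\alpha_1$. Since $\phi$ preserves this class of cones, we get $(g,n)=(g',n')$.

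In such a cone, the rays of type $\alpha_1$ span $\binom{2g}{2}$ faces of dimension two. Exactly $g$ of them have type $\alpha_2$. The other $2g(g-1)$ all have the type with one vertex, two loops and $\E=\emptyset$. Since $g\neq2g(g-1)$, the map $\phi$ preserves $\alpha_2$.

For any $\alpha$, the kernel of $\ell$ on the span of $\sigma_\alpha$ is generated by the vectors $e^s-e^t$. That is, it is generated by the differences of the primitive generators of the faces of type $\alpha_2$. So $\phi$ preserves these kernels. Thus, for each $X$, the map $\pi^{\trop}\phi$ is constant on each cell of $\Pic^d(X)$. As $\Pic^d(X)$ is connected and is covered by finitely many closed cells, the map is constant on $\Pic^d(X)$. So $\phi$ descends to a self-map of $\Mt$, given on each cone $\R_{\ge0}^{E(\Gamma)}=\ell(\sigma_\alpha)$ by an integral linear map. The same holds for $\phi^{-1}$.
\end{proof}

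\begin{Thm}\label{thm:invariant}
Let $\n$ and $\n'$ be V-stabilities for $(g,n)$ and $(g',n')$. The generalized cone complexes $\Jt_\n$ and $\Jt_{\n'}$ are isomorphic if and only if the toroidal embeddings $\J_d\subset\Jb_\n$ and $\J_{d'}\subset\Jb_{\n'}$ are isomorphic, and then $(g,n)=(g',n')$. If $(g,n)\neq(2,0)$, every isomorphism of the complexes is induced by an isomorphism of the embeddings.
\end{Thm}

\begin{proof}
Isomorphic embeddings have isomorphic skeleta, so one direction follows from Theorem \ref{thm:skeleton}. Let $\phi$ be an isomorphism of the complexes. By Proposition \ref{prop:descend}, $(g,n)=(g',n')$ and $\phi$ lies over an automorphism of $\Mt$. By \cite{AP0} and \cite{K}, every automorphism of the generalized cone complex $\Mt$ is induced by a permutation of the legs. Relabelling the marked points carries $\Jb_\n$ isomorphically onto another compactified universal Jacobian. So we may assume that $\phi$ lies over the identity. If $(g,n)\neq(1,1),(2,0)$, we conclude by applying Theorem \ref{thm:ff} to $\phi$ and $\phi^{-1}$.

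If $(g,n)=(1,1)$, there are no vines, and all the spaces $\Jb_\n$ are isomorphic by twisting with powers of $\mathcal O(q_1)$. The complex is $\R^2_{\geq0}$ modulo the exchange of the coordinates, and it has no nontrivial automorphism.

If $(g,n)=(2,0)$, each vine has an automorphism exchanging its vertices, so $\n$ is determined by $d$. Twisting with $\omega$ shows that $\Jb_\n$ depends only on the parity of $d$. The complex detects this parity. For even $d$ all cones are simplicial, while for odd $d$ the vine with three edges carries a cone of dimension $5$ with six rays.
\end{proof}

The exception in the last statement is necessary.

\begin{Exa}\label{exa:exotic}
Let $(g,n)=(2,0)$ and $d=0$. Let $X$ be a curve whose graph is the vine $\Theta$ with three edges, and let $p\mapsto\ol p$ be the involution of $X$ which reverses each edge. By Example \ref{exa:vine}, each class in $\Pic^0(X)$ is $[v+w-p-p']$ with $p$ and $p'$ on distinct closed edges. By Proposition \ref{prop:unique}, the divisor $p+p'$ is unique. Define
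\[
\phi(X,[v+w-p-p'])=(X,[v+w-\ol p-p']).
\]
This does not depend on the order of $p$ and $p'$, because the two results differ by the involution of $X$. Let $\phi$ be the identity over all other graphs.

Consider a maximal cone over $\Theta$, with $\E=\{e,e'\}$. There $\phi$ is induced by exchanging $e^s$ and $e^t$. This holds also on the faces where an edge of $\Theta$ is contracted, since $e$ then becomes a loop or a point. So $\phi$ is an involution of $\Jt_\n$ over $M_2^{\trop}$.

It exchanges the types $(\Theta,\emptyset,0)$ and $(\Theta,\emptyset,v-w)$. The first stratum contains the point $(C,\mathcal O_C)$, whose automorphism group has order $12$. An automorphism of a point of the second stratum cannot exchange the components of $C$, so there the groups have order at most $6$. Hence $\phi$ is not induced by an automorphism of $\Jb_\n$.
\end{Exa}

\end{document}
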